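\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\Hilb}[2]{{#2}^{[#1]}}
\newcommand{\Kummer}[2]{{#2}^{[[#1]]}}
\DeclareMathOperator{\RW}{RW}
\DeclareMathOperator{\pr}{pr}

\title[Linearity of Rozansky-Witten invariants]
{A short proof of the linearity of Rozansky-Witten invariants on Hilbert
  schemes of K3 surfaces and generalised Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  On an irreducible holomorphic symplectic manifold $(M, \sigma)$, the
  Rozansky-Witten class of a trivalent graph $\gamma$ with $2k$ vertices is a
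  multiple $\beta_\gamma(M, \sigma) [\bar\sigma]^k$ of $[\bar\sigma]^k$.

  According to a conjecture of J.~Sawon, for connected $\gamma$ this
  coefficient depends linearly on $n$ when $M$ runs through the Hilbert
  schemes $\Hilb n X$ of a K3 surface or through the generalised Kummer
  varieties $\Kummer n A$. M.~Nieper-Wi\ss kirchen proved this, in the form
  $a_\gamma n + c_\gamma$ and $a_\gamma n$ with rational $a_\gamma$ and
  $c_\gamma$, for graphs in the algebra of polywheels.

  We give a short direct proof, which applies to all connected graphs. We let
  $k$ of the $n$ points move, keep the others fixed, and show that every fixed
  point contributes the same local integral.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{holomorphic symplectic manifold} $(M, \sigma)$ is a complex manifold
with a closed non-degenerate holomorphic two-form. Hyperk\"ahler manifolds are
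examples. L.~Rozansky and E.~Witten~\cite{rw} obtained invariants of these by
contracting copies of the curvature tensor along the edges of a trivalent
graph $\gamma$. By the work of M.~Kapranov~\cite{kapranov}, any Hermitian
metric can be used for this purpose, and a graph with $2k$ vertices yields a
class $\RW_M(\gamma) \in \HH^{2k}(M, \mathcal O_M)$. On a compact irreducible
$M$ this class has the form $\beta_\gamma(M, \sigma) [\bar\sigma]^k$.

A K3 surface $X$ and an abelian surface $A$ give rise to two series of compact
irreducible examples~\cite{beauville}, the Hilbert schemes $\Hilb n X$ and the
generalised Kummer varieties $\Kummer n A$. J.~Sawon~\cite[Chapter~5]{sawon}
determined $\beta_\gamma$ on both series for the theta graph. He was led to
the following conjecture, in which the symplectic forms are those induced by a
fixed form on the surface:
\begin{quote}
  If $\gamma$ is connected, then along either series $\beta_\gamma$ is a
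  polynomial of degree at most one in $n$.
\end{quote}
M.~Nieper-Wi\ss kirchen~\cite[Theorem~3]{nw} proved this for connected graphs
in the algebra $\mathcal C$ generated by the closed polywheels. More
precisely, he showed that the two polynomials are $a_\gamma n + c_\gamma$ and
$a_\gamma n$ with $a_\gamma, c_\gamma \in \IQ$. His proof translates
polywheels into Chern classes and extends the universality theorem of
G.~Ellingsrud, L.~G\"ottsche and M.~Lehn~\cite{egl} to obtain a generating
series. This series is transformed by umbral calculus, and the connected
graphs are extracted by an exponential formula in graph homology.

In this article we prove the theorem without any of these steps, and without
the hypothesis $\gamma \in \mathcal C$ (see Theorem~\ref{thm:main}). Thus
Sawon's conjecture holds for every connected graph, whether or not the
polywheels generate graph homology. We know of no earlier proof in this
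generality.

The idea is as follows. A class in $\HH^{2k}(\Hilb n X, \mathcal O)$ is
detected by integrating over the configurations in which $k$ points move and
the other $n - k$ points stay fixed. We choose metrics on the Hilbert schemes
which are products wherever a configuration falls into distant parts. Since
$\gamma$ is connected, its Rozansky-Witten form is then a sum over the parts.
As this form has type $(0, 2k)$, a part contributes only if it contains all
$k$ moving points. Hence a fixed point affects the integrand only when all the
moving points are close to it, and this cannot happen for two fixed points at
once. So every fixed point adds one local integral $a_\gamma$. By Darboux's
theorem, this integral is the same on all symplectic surfaces.

Some of the ingredients have been used before. The behaviour of connected
graphs on products is observed in~\cite[\S2]{hs} and~\cite[Chapter~1]{sawon}.
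The passage from $\Hilb n A$ to $\Kummer n A$ through an unramified cover
follows~\cite{nw}. The device of comparing a Hilbert scheme with products of
smaller ones, so that the difference is concentrated where all points
collide, appears in the work of J.~Li~\cite{li} and
J.~V.~Rennemo~\cite{rennemo} on other invariants. We prove what we need of all
this. Apart from textbook material, we quote only the basic properties of the
two series, Kapranov's description of $\RW_M(\gamma)$, and the deformation
invariance of Rozansky-Witten invariants. The last serves only to show that
$c_\gamma$ is the same for all K3 surfaces.

Section~\ref{sec:prel} contains a determinant and a definition. In
section~\ref{sec:sympl} we recall the two series, construct the metrics and
introduce the integrals. Section~\ref{sec:rw} reviews Rozansky-Witten classes
on the level of forms. In section~\ref{sec:calc} we prove the theorem and list
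a few values of the constants.

\section{Preliminaries}
\label{sec:prel}

An integer $k \ge 1$ is fixed throughout.

\subsection{A determinant}

Let $x_1, y_1, \dots, x_k, y_k$ be coordinates on $(\IC^2)^k$ and set $\tau :=
\sum_i dx_i \wedge dy_i$. The $k$-th power of $\sum_{i, j} m_{ij} \, dx_i
\wedge dy_j$ is $\det(m_{ij}) \tau^k$. The matrix $(\delta_{ij} + t)$ has the
eigenvalues $1 + kt, 1, \dots, 1$. Therefore
\begin{gather}
  \label{eq:det}
  \Bigl(\tau + t \sum_{i, j} dx_i \wedge dy_j\Bigr)^k = (1 + kt) \, \tau^k.
\end{gather}

\subsection{Clusters}

Let $Z$ be a finite subset of a metric space and let $\epsilon > 0$. Join two
points of $Z$ if their distance is at most $\epsilon$. The connected
components obtained in this way are called the \emph{$\epsilon$-clusters} of
$Z$. Points in different clusters are more than $\epsilon$ apart. The
$\epsilon$-clusters of a finite subscheme of a surface with a distance
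function are its parts supported on the $\epsilon$-clusters of its support.

\section{Holomorphic symplectic manifolds}
\label{sec:sympl}

\subsection{The two series}

We recall some standard facts from~\cite{fogarty} and~\cite{beauville}. For a
complex surface $S$, the Hilbert scheme (or Douady space) $\Hilb n S$ of
subschemes of length $n$ is a complex manifold of dimension $2n$, compact if
$S$ is. The reduced subschemes are dense in it. For $V \subseteq S$ open,
$\Hilb n V$ is open in $\Hilb n S$. The union map
\begin{gather*}
  u \colon \{(\xi, \eta) \in \Hilb l S \times \Hilb m S :
  \xi \cap \eta = \emptyset\} \to \Hilb{l + m} S
\end{gather*}
is a local biholomorphism. A holomorphic symplectic form $\sigma$ on $S$
induces one on $\Hilb n S$, denoted by $\Hilb n \sigma$, which is given by
$\sum_i \pr_i^* \sigma$ on the reduced subschemes. In particular, $u$ respects
the symplectic forms.

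For an abelian surface $A$, let $s \colon \Hilb n A \to A$ be the summation
map. The generalised Kummer variety $\Kummer n A := s^{-1}(0)$ is smooth of
dimension $2n - 2$, and $\Hilb n \sigma$ restricts to a symplectic form
$\Kummer n \sigma$ on it. The manifolds $\Kummer n A$ for $n \ge 2$, and
$\Hilb n X$ for a K3 surface $X$, are irreducible holomorphic symplectic
K\"ahler manifolds. If such a manifold $(M, \sigma)$ has dimension at least
$2k$, then $[\bar\sigma]^k$ is a basis of $\HH^{2k}(M, \mathcal O_M)$.

Translation defines a map $\nu \colon A \times \Kummer n A \to \Hilb n A$. It
is the base change along $s$ of the multiplication by $n$ on $A$, hence a
finite unramified cover. Set
\begin{gather*}
  \theta_n := \Hilb n \sigma - \tfrac 1 n s^* \sigma.
\end{gather*}
Then
\begin{gather}
  \label{eq:nu}
  \nu^* \Hilb n \sigma = n \pr_1^* \sigma + \pr_2^* \Kummer n \sigma
  \qquad\text{and}\qquad
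  \nu^* \theta_n = \pr_2^* \Kummer n \sigma.
\end{gather}
Indeed, write $\sigma = dx \wedge dy$ in linear coordinates. On the reduced
subschemes, $\nu^* \Hilb n \sigma = \sum_i (dx + dx_i) \wedge (dy + dy_i)$,
and the mixed terms drop out because $\sum_i dx_i = \sum_i dy_i = 0$ on
$\Kummer n A$. The second formula follows from the first, since $s \circ \nu =
n \pr_1$ pulls $\sigma$ back to $n^2 \pr_1^* \sigma$.

\subsection{Split metrics on Hilbert schemes}

Let $S$ be a complex surface with a distance function $d$ inducing its
topology. We write $d(\xi, \eta)$ for the least distance between a point of
$\xi$ and a point of $\eta$.

\begin{defn}
  A sequence $h = (h_1, \dots, h_n)$ of Hermitian metrics on $\Hilb 1 S,
  \dots, \Hilb n S$ is \emph{$\epsilon$-split} if, for all $l, m \ge 1$ with
  $l + m \le n$, the metric $u^* h_{l + m}$ equals the product metric $h_l
  \oplus h_m$ on the open set where $d(\xi, \eta) > \epsilon$.
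\end{defn}

The metrics need not be K\"ahler, so they can be built with partitions of
unity.

\begin{lem}
  \label{lem:split}
  Let $S$ be compact, $V \subseteq S$ open, $B \subseteq V$ compact, and $0 <
  \delta < \epsilon$. For every $\delta$-split sequence $(g_1, \dots, g_n)$
  for $V$ there are an $\epsilon$-split sequence $(h_1, \dots, h_n)$ for $S$
  and an open set $W$ with $B \subseteq W \subseteq V$ such that $h_m = g_m$
  on $\Hilb m W$ for all $m$.

  In particular, taking $V = \emptyset$, there are $\epsilon$-split sequences
  for $S$ of any length.
\end{lem}

\begin{proof}
  We use induction on $n$, the case $n = 0$ being empty. Choose $\delta <
  \epsilon' < \epsilon$. Let $(h_1, \dots, h_{n - 1})$ and $W'$ be given by
  the induction hypothesis for $\epsilon'$.

  Let $O \subseteq \Hilb n S$ be the open set of all $\zeta$ that can be
  written as $\xi \sqcup \eta$ with non-empty parts and $d(\xi, \eta) >
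  \epsilon'$. Such a decomposition gives a metric $h_l \oplus h_m$ on the
  tangent space at $\zeta$. Both $\xi$ and $\eta$ are unions of
  $\epsilon'$-clusters of $\zeta$, and $(h_1, \dots, h_{n - 1})$ is
  $\epsilon'$-split. So this metric is the orthogonal sum of the metrics at
  the $\epsilon'$-clusters of $\zeta$, and does not depend on the
  decomposition. We obtain a metric on $O$, which is smooth because $u$ is a
  local biholomorphism. On $O \cap \Hilb n {(W')}$ it equals $g_n$, since
  there $h_l \oplus h_m = g_l \oplus g_m = u^* g_n$. Together, the two define
  a metric $h'$ on $O \cup \Hilb n {(W')}$.

  Choose $W$ open with $B \subseteq W \subseteq \overline W \subseteq W'$. Let
  $F$ be the set of all $\zeta \in \Hilb n S$ that are supported in $\overline
  W$ or have a decomposition with $d(\xi, \eta) \ge \epsilon$. This is a
  compact subset of $O \cup \Hilb n {(W')}$. By a partition of unity there is
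  a Hermitian metric $h_n$ on $\Hilb n S$ that equals $h'$ on $F$, and it has
  the required properties.
\end{proof}

\subsection{Integration over $k$ moving points}

From now on, $S$ is a K3 surface or an abelian surface, and its symplectic
form satisfies $\int_S \sigma \bar\sigma = 1$. We set $\tau := \sum_{i = 1}^k
\pr_i^* \sigma$ on $S^k$, so that
\begin{gather}
  \label{eq:vol}
  \int_{S^k} \bar\tau^k \tau^k = (k!)^2.
\end{gather}
Let $n \ge k$ and let $P \subseteq S$ be a set of $n - k$ points. Let $U_P
\subseteq S^k$ be the set of $k$-tuples of distinct points of $S \setminus P$.
Its complement is a proper analytic subset. The holomorphic map
\begin{gather*}
  j_P \colon U_P \to \Hilb n S, \qquad z \mapsto \{z_1, \dots, z_k\} \cup P
\end{gather*}
satisfies $j_P^* \Hilb n \sigma = \tau$.

\begin{lem}
  \label{lem:int}
  The formula
  \begin{gather*}
    I_P[\psi] := \frac 1 {(k!)^2} \int_{U_P} j_P^* \psi \wedge \tau^k
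  \end{gather*}
  defines a linear form on the Dolbeault group $\HH^{2k}(\Hilb n S, \mathcal
  O)$, the integral being absolutely convergent. We have $I_P([\Hilb n
  {\bar\sigma}]^k) = 1$. If $S$ is abelian, then $I_P([\bar\theta_n]^k) = 1 -
  k/n$.
\end{lem}

\begin{proof}
  The pairs $(z, \xi) \in S^k \times \Hilb n S$ for which $\xi$ has the cycle
  $\sum_i z_i + \sum_{p \in P} p$ form a compact analytic set. Its part over
  $U_P$ is the graph of $j_P$. So the closure $Y$ of this graph is a compact
  analytic set of dimension $2k$, and our integral is the integral over $Y$ of
  the smooth form $\psi \wedge \tau^k$ on $S^k \times \Hilb n S$. Smooth forms
  are integrable over compact analytic sets, and exact ones have integral
  zero~\cite[Chapter~0, \S2]{gh}. If $\psi = \bar\partial \chi$, then $\psi
  \wedge \tau^k = d(\chi \wedge \tau^k)$ on $Y$, because the difference has
  type $(2k + 1, 2k - 1)$. Hence $I_P$ is well defined.

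  The first value follows from~\eqref{eq:vol}. For the second, note that
  $j_P^* \theta_n = \tau - \frac 1 n \sum_{i, j} dx_i \wedge dy_j$ and
  apply~\eqref{eq:det}.
\end{proof}

\section{Rozansky-Witten classes and invariants}
\label{sec:rw}

\subsection{Definition}

A closed Jacobi diagram is a trivalent graph with a cyclic order of the
half-edges at each vertex. A \emph{connected closed graph of degree $2k$} is a
rational linear combination of connected closed Jacobi diagrams with $2k$
vertices, taken modulo the AS and IHX relations. We fix such a combination
$\gamma$. The relations will play no role.

Let $(M, \sigma)$ be a holomorphic symplectic manifold, not necessarily
compact, with a Hermitian metric $h$. The curvature $R$ of the Chern
connection is a $\bar\partial$-closed $(0, 1)$-form with values in $\Omega_M
\otimes \Omega_M \otimes \mathcal T_M$, and it represents the Atiyah class of
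$\mathcal T_M$~\cite[(1.3)]{kapranov}. Identify $\Omega_M$ with $\mathcal T_M$
through $\sigma$ and symmetrise $\frac i {2\pi} R$ in its three factors. For
each diagram in $\gamma$, take the exterior product of one copy of this form
per vertex and contract with $\sigma$ along the edges, with the sign
prescribed by the cyclic orders. By linear extension we get a
$\bar\partial$-closed $(0, 2k)$-form $\omega(M, \sigma, h)$. Its Dolbeault
class is the same contraction of the Atiyah class, so it is independent of
$h$. This is the \emph{Rozansky-Witten class} $\RW_M(\gamma)$
of~\cite{kapranov}, normalised as in~\cite{nw}.

\begin{defn}
  If $M$ is compact, K\"ahler and irreducible of dimension at least $2k$, the
  number $\beta_\gamma(M, \sigma)$ is defined by $\RW_M(\gamma) =
  \beta_\gamma(M, \sigma) [\bar\sigma]^k$. If $M$ is compact of dimension
  $2k$, its \emph{Rozansky-Witten invariant} is
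  \begin{gather*}
    b_\gamma(M) := \frac 1 {k!} \int_M \RW_M(\gamma) \, \sigma^k.
  \end{gather*}
\end{defn}

Replacing $\sigma$ by $t \sigma$ multiplies $\omega$ by $t^{-4k} t^{3k} =
t^{-k}$, so it does not change $b_\gamma(M)$.

\subsection{Properties}

By construction, $\omega$ is \emph{local}: it commutes with pulling back
$\sigma$ and $h$ along local biholomorphisms. The connectedness of $\gamma$
enters only through the following lemma.

\begin{lem}
  \label{lem:add}
  On a product $M_1 \times M_2$ with the product symplectic form and the
  product metric, we have $\omega = \pr_1^* \omega(M_1, \sigma_1, h_1) +
  \pr_2^* \omega(M_2, \sigma_2, h_2)$.
\end{lem}

\begin{proof}
  The curvature is $R_1 + R_2$, where $R_i$ comes from $M_i$. Expanding, we
  get a sum over all labellings of the vertices by $1$ and $2$. The tangent
  bundles of the factors are orthogonal for the symplectic form, so a term
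  vanishes if some edge joins different labels. In a connected diagram only
  the two constant labellings remain.
\end{proof}

We need two more facts, which concern only the nature of the constants in the
theorem. The first is that $b_\gamma(M)$ does not change under deformations of
a compact hyperk\"ahler manifold $M$ (\cite{rw}; see~\cite[\S2, Remark~3]{hs}
for the short proof). All K3 surfaces are deformation
equivalent~\cite[Chapter~7]{huybrechts}, and hence so are their Hilbert
schemes of $k$ points. Thus \emph{$b_\gamma(\Hilb k X)$ is the same for all K3
surfaces $X$}. The second fact is the following.

\begin{lem}
  \label{lem:rat}
  If $M$ is a projective irreducible holomorphic symplectic manifold of
  dimension $2k$ defined over $\IQ$, then $b_\gamma(M) \in \IQ$.
\end{lem}

\begin{proof}
  Let $M_0$ be a model over $\IQ$ with an ample line bundle $L$. Since
  $\HH^0(M_0, \Omega^2) \otimes \IC = \IC \sigma$, we may rescale $\sigma$ so
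  that it is defined over $\IQ$. The Atiyah classes of $\mathcal T_M$ and $L$
  are the extension classes of the first jet sequences, so they are defined
  over $\IQ$ as well. Up to sign, that of $L$ is $2 \pi i \, c_1(L)$. Hence
  both $(2 \pi i)^{2k} \RW_M(\gamma) \, \sigma^k$ and $(2 \pi i)^{2k}
  c_1(L)^{2k}$ lie in the one-dimensional $\IQ$-vector space $\HH^{2k}(M_0,
  \Omega^{2k})$. As $\int_M c_1(L)^{2k}$ is a positive integer, the claim
  follows.
\end{proof}

\section{Calculation for the two series}
\label{sec:calc}

\subsection{Proof of the main theorem}

For a finite set $P \subseteq S$ we set
\begin{gather*}
  f_S(P) := I_P\bigl(\RW_{\Hilb {k + |P|} S}(\gamma)\bigr).
\end{gather*}
Since $j_\emptyset$ is a $k!$-sheeted cover of the set of reduced subschemes,
$f_S(\emptyset) = b_\gamma(\Hilb k S)$.

\begin{prop}
  \label{prop:key}
  There is a number $a_\gamma \in \IC$, depending only on $\gamma$, such that
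  for all $(S, \sigma)$ and all $P$ we have
  \begin{gather*}
    f_S(P) = b_\gamma(\Hilb k S) + a_\gamma |P|.
  \end{gather*}
\end{prop}

\begin{proof}
  Choose a Riemannian distance on $S$ and an $\epsilon > 0$ such that distinct
  points of $P$ are more than $2k \epsilon$ apart. The closed balls $B_p$ of
  radius $k \epsilon$ about the points $p \in P$ are then disjoint. By
  Lemma~\ref{lem:split} there is an $\epsilon$-split sequence $h$ of length $k
  + |P|$. For $Q \subseteq P$ and $m = k + |Q|$, consider the $(0, 2k)$-form
  \begin{gather*}
    \omega_Q := j_Q^* \, \omega(\Hilb m S, \Hilb m \sigma, h_m)
  \end{gather*}
  on $U_P$. It satisfies $f_S(Q) = (k!)^{-2} \int_{U_P} \omega_Q \wedge
  \tau^k$.

  \emph{Step 1: a fixed point matters only if all moving points are close to
  it.} We claim that for $p \in Q \subseteq P$,
  \begin{gather}
    \label{eq:forget}
    \omega_Q = \omega_{Q \setminus \{p\}}
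    \qquad\text{on } U_P \setminus B_p^k.
  \end{gather}
  Let $z \in U_P \setminus B_p^k$ and write $j_Q(z) = C \sqcup D$, where $C$
  is the $\epsilon$-cluster containing $p$. No other point of $Q$ lies in $C$.
  Otherwise a shortest chain from $p$ to $Q \setminus \{p\}$ would pass only
  through points $z_i$, and so would have length at most $(k + 1) \epsilon \le
  2k \epsilon$. Therefore $C = \{p\} \cup \{z_i : i \in J\}$ for some $J
  \subseteq \{1, \dots, k\}$, and $C \subseteq B_p$. As $z \notin B_p^k$, we
  have $|J| < k$.

  Now let $z$ vary in a small neighbourhood, keeping $J$ fixed. Then $C$ and
  $D$ depend holomorphically on $z$, and $d(C, D) > \epsilon$ persists. Since
  $h$ is $\epsilon$-split, Lemma~\ref{lem:add} gives
  \begin{gather*}
    \omega_Q = C^* \omega + D^* \omega
    \qquad\text{and}\qquad
    \omega_{Q \setminus \{p\}} = (C \setminus \{p\})^* \omega + D^* \omega.
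  \end{gather*}
  Here each $\omega$ is the form on the Hilbert scheme of the appropriate
  length, and $(C \setminus \{p\})^* \omega$ is absent if $J = \emptyset$. The
  maps $C$ and $C \setminus \{p\}$ factor through an open subset of $S^J$. Its
  dimension is less than $2k$, so it carries no non-zero $(0, 2k)$-form. Thus
  both sides of~\eqref{eq:forget} equal $D^* \omega$.

  \emph{Step 2: the contributions of the fixed points add up.} On $U_P$ we
  have
  \begin{gather*}
    \omega_P - \omega_\emptyset
    = \sum_{p \in P} (\omega_{\{p\}} - \omega_\emptyset).
  \end{gather*}
  Indeed, a point $z$ lies in at most one of the sets $B_p^k$. If it lies in
  none, both sides vanish at $z$ by~\eqref{eq:forget}. If it lies in $B_q^k$,
  then~\eqref{eq:forget} allows us to remove all fixed points other than $q$,
  and both sides equal $\omega_{\{q\}} - \omega_\emptyset$ at $z$. Integration
  yields
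  \begin{gather*}
    f_S(P) - f_S(\emptyset) = \sum_{p \in P} a(S, p),
    \qquad\text{where}\quad
    a(S, p) := f_S(\{p\}) - f_S(\emptyset).
  \end{gather*}

  \emph{Step 3: the contribution $a(S, p)$ is independent of $(S, \sigma)$ and
  $p$.} Its definition involves no choice of metrics. On the other hand,
  \eqref{eq:forget} for $P = \{p\}$ shows that
  \begin{gather}
    \label{eq:local}
    a(S, p) = \frac 1 {(k!)^2} \int_{B_p^k \cap U_{\{p\}}}
    (\omega_{\{p\}} - \omega_\emptyset) \wedge \tau^k
  \end{gather}
  for every Riemannian distance, every $\epsilon$ and every $\epsilon$-split
  sequence of length $k + 1$.

  Let $(S', \sigma', p')$ be a second surface with a point. By the holomorphic
  Darboux theorem we can identify a neighbourhood $V$ of $p$ with a
  neighbourhood of $p'$ in such a way that $p = p'$ and $\sigma = \sigma'$.
  Choose Riemannian metrics on $S$ and $S'$ that agree near $p$, and shrink
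  $V$ until the two distance functions agree on it. Take $\epsilon$ so small
  that $B_p \subseteq V$ in both surfaces. Choose an $\epsilon/2$-split
  sequence $g$ for $S'$; it is also $\epsilon$-split. Lemma~\ref{lem:split},
  applied to the restriction of $g$ to $V$, gives an $\epsilon$-split sequence
  $h$ for $S$ that agrees with $g$ over a neighbourhood of $B_p$. As $\omega$
  is local, the integrals~\eqref{eq:local} for $(S, h)$ and $(S', g)$ have the
  same domain and the same integrand. Hence $a(S, p) = a(S', p')$, and we call
  this number $a_\gamma$.
\end{proof}

\begin{thm}
  \label{thm:main}
  Let $\gamma$ be any connected closed graph of degree $2k$. There are
  rational numbers $a_\gamma$ and $c_\gamma$ with the following property. For
  every K3 surface $X$ and every abelian surface $A$, each with a holomorphic
  symplectic form $\sigma$ satisfying $\int \sigma \bar\sigma = 1$, we have
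  \begin{align}
    \label{eq:hilb}
    \beta_\gamma(\Hilb n X, \Hilb n \sigma) & = a_\gamma n + c_\gamma
    && \text{for } n \ge k, \\
    \label{eq:kummer}
    \beta_\gamma(\Kummer n A, \Kummer n \sigma) & = a_\gamma n
    && \text{for } n > k.
  \end{align}
  They are given by
  \begin{gather}
    \label{eq:const}
    a_\gamma = \frac{b_\gamma(\Kummer {k + 1} A)}{(k + 1)^2}
    \qquad\text{and}\qquad
    c_\gamma = b_\gamma(\Hilb k X) - k a_\gamma.
  \end{gather}
\end{thm}

\begin{proof}
  Let $a_\gamma$ be as in Proposition~\ref{prop:key} and define $c_\gamma$
  by~\eqref{eq:const}. We saw in section~\ref{sec:rw} that it does not depend
  on $X$. Below, $P$ is any set of $n - k$ points of the surface in question.

  For the K3 surface, apply $I_P$ to the equation defining $\beta_\gamma$.
  Lemma~\ref{lem:int} and Proposition~\ref{prop:key} give
  \begin{gather*}
    \beta_\gamma(\Hilb n X, \Hilb n \sigma) = f_X(P)
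    = b_\gamma(\Hilb k X) + a_\gamma (n - k),
  \end{gather*}
  which is~\eqref{eq:hilb}.

  For the abelian surface, $\nu^* \Hilb n \sigma$ is a product form
  by~\eqref{eq:nu}. Locality and Lemma~\ref{lem:add}, with a flat metric on
  the factor $A$, give
  \begin{gather*}
    \nu^* \RW_{\Hilb n A}(\gamma) = \pr_2^* \RW_{\Kummer n A}(\gamma).
  \end{gather*}
  The map $\nu^*$ is injective on Dolbeault cohomology, as one sees by summing
  over the sheets. For $n = k$ the right hand side vanishes, since $\dim
  \Kummer k A < 2k$. Thus $b_\gamma(\Hilb k A) = 0$. For $n > k$, the second
  formula in~\eqref{eq:nu} shows that
  \begin{gather*}
    \RW_{\Hilb n A}(\gamma)
    = \beta_\gamma(\Kummer n A, \Kummer n \sigma) \, [\bar\theta_n]^k.
  \end{gather*}
  Applying $I_P$, we get $a_\gamma (n - k) = \beta_\gamma(\Kummer n A, \Kummer
  n \sigma) (1 - k/n)$, which is~\eqref{eq:kummer}.

  It remains to identify $a_\gamma$. The map $z \mapsto \{z_1, \dots, z_k,
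  -\sum_i z_i\}$ is a $(k + 1)!$-sheeted cover from a dense Zariski open
  subset of $A^k$ onto one of $\Kummer {k + 1} A$. It pulls $\Kummer {k + 1}
  \sigma$ back to $\tau + \sum_{i, j} dx_i \wedge dy_j$. By~\eqref{eq:det}
  and~\eqref{eq:vol},
  \begin{gather*}
    \frac 1 {k!} \int_{\Kummer {k + 1} A}
    \bigl(\Kummer {k + 1} \sigma \Kummer {k + 1} {\bar\sigma}\bigr)^k
    = \frac{(k + 1)^2 (k!)^2}{k! \, (k + 1)!} = k + 1.
  \end{gather*}
  Together with~\eqref{eq:kummer} for $n = k + 1$, this gives
  $b_\gamma(\Kummer {k + 1} A) = (k + 1)^2 a_\gamma$. Finally, take for $X$
  the Fermat quartic and for $A$ the square of an elliptic curve over $\IQ$.
  Then $\Hilb k X$ and $\Kummer {k + 1} A$ are defined over $\IQ$, so
  $a_\gamma$ and $c_\gamma$ are rational by~\eqref{eq:const} and
  Lemma~\ref{lem:rat}.
\end{proof}

\subsection{Some explicit values}

As an illustration, let $\gamma$ be minus the sum of all ways of pairing the
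spokes of a wheel with $2k$ spokes. Then $b_\gamma(M)$ is the Chern number
$(2k)! \int_M \mathrm{ch}_{2k}(\mathcal T_M)$. Inserting the Chern numbers
listed in~\cite[\S6.2]{nw} into~\eqref{eq:const}, we obtain the following
values.
\begin{center}
  \begin{tabular}{r|r|r|r|r}
    $k$ & $b_\gamma(\Hilb k X)$ & $b_\gamma(\Kummer {k + 1} A)$
    & $a_\gamma$ & $c_\gamma$ \\
    \hline
    $1$ & $-48$ & $-48$ & $-12$ & $-36$ \\
    $2$ & $360$ & $1080$ & $120$ & $120$ \\
    $3$ & $-4480$ & $-22400$ & $-1400$ & $-280$
  \end{tabular}
\end{center}
They agree with the constants found there, except that $a_\gamma$ for $k = 1$
is misprinted as $12$ in the preprint.

On an irreducible manifold, $\beta_\gamma$ is multiplicative under disjoint
union of graphs. Theorem~\ref{thm:main} therefore reduces all Rozansky-Witten
invariants of closed graphs on both series to the two numbers $b_\gamma(\Hilb
k X)$ and $b_\gamma(\Kummer {k + 1} A)$ for each connected graph $\gamma$.

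\end{document}
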